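\documentclass[11pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CON}[THM]{Conjecture}

\begin{document}
\title[Improper coloring and odd clique minors]{A short proof of the improper coloring theorems for graphs with no odd clique minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relaxing a conjecture of Gerards and Seymour, Kang and Oum proved that a graph with no odd $K_t$ minor can be colored with $6t-9$ colors so that the monochromatic components have bounded maximum degree, and with $10t-13$ colors so that they have bounded size.
We derive both theorems from one short, self-contained argument, which needs only breadth-first search and greedy coloring.
For $t\ge3$ it uses $2t-2$ colors, and each monochromatic component has at most $t-2$ vertices.
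This simplifies a proof of Steiner (2023), who obtained the same number of colors with components about half as large.
A small change to the argument gives bounded maximum degree with $2t-3$ colors.\\

\textup{2010} \textit{Mathematics Subject Classification}:\:\:Primary: 05C15; Secondary: 05C83
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
All graphs below are finite and have no loops or parallel edges.
Hadwiger's conjecture asserts that $t-1$ colors suffice to properly color a graph with no $K_t$ minor.
Gerards and Seymour asked for the same conclusion when only odd $K_t$ minors, defined in Section~\ref{sec:term}, are excluded.

\begin{CON}[Gerards and Seymour, see~{\cite[Section 6.5]{JT}}]\label{oddhadwiger}
If $t\ge1$ and $G$ has no odd $K_t$ minor, then $G$ has a proper coloring with $t-1$ colors.
\end{CON}

K\"uhn, Sauermann, Steiner, and Wigderson~\cite{KSSW} disproved this conjecture by showing that $(3/2-o(1))t$ colors may be needed.

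We are concerned with two relaxations in which adjacent vertices may share a color.
A \emph{monochromatic component} of a vertex-colored graph is a component of the subgraph induced by one color class.
A coloring has \emph{defect $d$} if all monochromatic components have maximum degree at most $d$, and it has \emph{clustering $c$} if they all have at most $c$ vertices.
Kang and Oum~\cite{KO} proved one theorem for each notion.

\begin{THM}[Kang and Oum~{\cite[Theorem 1.3]{KO}}]\label{defective}
Let $t\ge2$ be an integer. Graphs with no odd $K_t$ minor are $(6t-9)$-colorable with defect bounded by a function of $t$.
\end{THM}

\begin{THM}[Kang and Oum~{\cite[Theorem 1.5]{KO}}]\label{clustered}
Let $t\ge2$ be an integer. Graphs with no odd $K_t$ minor are $(10t-13)$-colorable with clustering bounded by a function of $t$.
\end{THM}

We deduce both theorems from the following statement, which we prove from the definitions in about a page.

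\begin{THM}\label{main}
Let $t\ge3$ be an integer. If $G$ has no odd $K_t$ minor, then $G$ is $(2t-2)$-colorable with clustering $t-2$.
\end{THM}

We remark that our contribution here is the proof. The statement follows from a theorem of Steiner~\cite{Steiner23}, whose proof is the simplest earlier one that we know.

Section~\ref{sec:survey} compares our argument with earlier ones, and Section~\ref{sec:term} fixes terminology.
In Section~\ref{sec:structure} we partition a graph with no odd $K_t$ minor into trees, and in Section~\ref{sec:coloring} we color the trees to obtain the three theorems.
Section~\ref{sec:conclude} treats signed minors and saves one more color for defective coloring.

\section{Previous results on improper coloring and odd minors}\label{sec:survey}
No result of this section is used in our proofs.

Edwards, Kang, Kim, Oum, and Seymour~\cite{EKKOS} showed that $t-1$ colors are necessary for bounded defect, even for graphs with no $K_t$ minor.
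For graphs with no odd $K_t$ minor, Kawarabayashi~\cite{Kawarabayashi} obtained bounded clustering with $496t$ colors.
The proofs of Kang and Oum combine the Erd\H{o}s--P\'osa property of odd paths~\cite{GGRSV}, a defective coloring theorem for sparse graphs~\cite{OOW}, and a precoloring argument.
For Theorem~\ref{clustered} they also use a theorem of Liu and Oum~\cite{LO} that rests on graph minor structure theory.
Liu and Wood~\cite{LW} lowered $10t-13$ to $8t-12$.
The recent linear bounds for Hadwiger's conjecture~\cite{NS,PW} extend to odd minors by~\cite{Steiner22}, but their constants are too large to give Theorem~\ref{defective} or~\ref{clustered}.

The closest earlier result extends a theorem of van den Heuvel and Wood~\cite{HW} from minors to odd minors.

\begin{THM}[Steiner~\cite{Steiner23}]\label{steiner}
For $t\ge3$, graphs with no odd $K_t$ minor are $(2t-2)$-colorable with clustering $\lceil (t-2)/2\rceil$.
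\end{THM}

Steiner's proof has three steps.
\begin{enumerate}[(i)]
\item A smallest connected induced subgraph containing $k$ given vertices is $2$-colorable with clustering $\lceil k/2\rceil$. This is quoted from~\cite[Lemma 8]{HW}, where it is proved by an induction that removes leaf blocks.
\item The bichromatic edges of such a coloring need not connect the subgraph, as an odd minor requires. This is repaired by maximizing the number of bichromatic edges and switching colors on one side of a cut. The same extremal choice makes every outside neighbor of the subgraph see both colors.
\item An induction with four invariants partitions the graph into such subgraphs, which are then colored greedily.
\end{enumerate}

Our proof needs neither step (i) nor the extremal choice and switching in step (ii).
We join the given vertices by shortest paths to a root, and color by the parity of the distance from the root.
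This one coloring has small monochromatic components and is also proper on a spanning tree, so there is nothing to repair.
Step (iii) remains, but it carries no invariants: we construct the whole partition first and check it afterwards.
The price is a factor of about two in the clustering, which does not matter for Theorems~\ref{defective} and~\ref{clustered}.

The ingredients have the following sources.
The partition is a chordal partition in the sense of Reed and Seymour~\cite{RS}.
Building its parts from shortest paths is due to van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich, and Siebertz~\cite{HOQRS}; see also Andreae~\cite{Andreae}.
For ordinary minors, the introduction of~\cite{HW} notes that such parts have bounded clustering when their layers are colored alternately.
Enlarging a part until each of its neighbors sees both colors is Steiner's idea~\cite{Steiner22,Steiner23}.
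What we add is the observation that the alternate coloring already meets the parity condition for a tree of an odd minor.

\section{Preliminaries}\label{sec:term}
We write $[N]$ for $\{1,\dots,N\}$.
For $X\subseteq V(G)$, the subgraphs induced by $X$ and by its complement are $G[X]$ and $G\setminus X$.
Two disjoint subgraphs or vertex sets are \emph{adjacent} if some edge of $G$ joins them.

\subsection*{Coloring}
Colorings need not be proper, and need not use all available colors.
An edge is \emph{monochromatic} if its ends have the same color, and \emph{bichromatic} otherwise.
A coloring is \emph{proper on} a subgraph $T$ if all edges of $T$ are bichromatic.
This says nothing about the other edges of $G[V(T)]$.

\subsection*{Paths}
A \emph{breadth-first search tree} of a connected graph $C$ with root $r$ is a spanning tree in which the path from $r$ to each vertex is a shortest path of $C$.
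The \emph{depth} of a vertex is its distance from $r$ in $C$.
The depths of the ends of an edge of $C$ differ by at most one, and by exactly one if the edge is in the tree.

\subsection*{Odd minors}
An \emph{odd $K_t$ minor} of $G$ consists of $t$ vertex-disjoint trees in $G$ and a coloring of their vertices with $1$ and $2$, such that the coloring is proper on each tree and every two of the trees are joined by a monochromatic edge of $G$.

\section{The structure of graphs with no odd clique minor}\label{sec:structure}
We first construct a single tree of the partition.

\begin{LEM}\label{tree}
Let $k\ge1$, and let $S$ be a set of at most $k$ vertices of a connected graph $C$.
Then there are a nonempty tree $T$ in $C$ with $S\subseteq V(T)$ and a coloring $\alpha:V(T)\to\{1,2\}$, proper on $T$, such that
\begin{enumerate}[\rm(a)]
\item $\alpha$ has clustering $k$ as a coloring of $C[V(T)]$, and
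\item every vertex of $C\setminus V(T)$ with a neighbor in $T$ has neighbors of both colors in $T$.
\end{enumerate}
\end{LEM}

\begin{proof}
We may assume that $S$ is nonempty.
Take a breadth-first search tree of $C$, and let $T^0$ be the union of its paths from the root to the vertices of $S$.
Color the vertices of $T^0$ by the parity of their depth. This coloring is proper on $T^0$.
The ends of a monochromatic edge of $C[V(T^0)]$ have equal depth, and $T^0$ has at most $k$ vertices of each depth, since each of the paths has at most one.
So $T^0$ satisfies (a).

Start with $T=T^0$.
While some vertex $v$ violates (b), attach $v$ to $T$ as a leaf and give it the color that none of its neighbors in $T$ has.
Since $v$ forms a monochromatic component by itself, the coloring stays proper on $T$ and (a) is preserved.
When the process stops, (b) holds.
\end{proof}

Repeated use of the lemma gives the partition.

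\begin{THM}\label{decomp}
Let $t\ge3$, and let $G$ be a graph with no odd $K_t$ minor.
Then $V(G)$ has a partition into sets $V_1,\dots,V_m$ such that, for each $j\in[m]$, the graph $G[V_j]$ is $2$-colorable with clustering $t-2$, and $V_j$ is adjacent to at most $t-2$ of $V_1,\dots,V_{j-1}$.
\end{THM}

\begin{proof}
We choose disjoint trees $T_1,T_2,\dots$ until their vertex sets $V_1,V_2,\dots$ cover $V(G)$.
Given $T_1,\dots,T_{j-1}$, let $C_j$ be a component of $G\setminus(V_1\cup\dots\cup V_{j-1})$, and let
\[
I_j=\{\,i<j : T_i\text{ is adjacent to }C_j\,\}.
\]
For each $i\in I_j$, pick a vertex of $C_j$ with a neighbor in $T_i$.
Apply Lemma~\ref{tree} to $C_j$ and the set of picked vertices, with $k=\max(1,|I_j|)$, and let $T_j$ be the resulting colored tree.
\medskip

(1) \emph{If $i\in I_j$, then $C_j$ is contained in $C_i\setminus V_i$.}

The graph $C_j$ is connected, avoids $V_1\cup\dots\cup V_i$, and is adjacent to $T_i$.
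Hence it lies in the component of $G\setminus(V_1\cup\dots\cup V_{i-1})$ containing $T_i$, which is $C_i$.
\medskip

(2) \emph{If $i\in I_j$, then a monochromatic edge joins $T_i$ and $T_j$.}

The vertex of $T_j$ picked for $i$ has a neighbor in $T_i$, and it lies in $C_i\setminus V_i$ by (1).
By (b) it has neighbors of both colors in $T_i$, and one of these colors is its own.
\medskip

(3) \emph{For every $j$, we have $|I_j|\le t-2$.}

Let $h<i$ be elements of $I_j\cup\{j\}$.
Then $T_h$ is adjacent to $C_j$, and $C_j$ is contained in $C_i$, by (1) or because $i=j$.
So $h\in I_i$, and by (2) a monochromatic edge joins $T_h$ and $T_i$.
Thus the trees indexed by $I_j\cup\{j\}$ form an odd $K_{|I_j|+1}$ minor, and so $|I_j|+1\le t-1$.
\medskip

By (a) and (3), the coloring of $G[V_j]=C_j[V_j]$ has clustering $t-2$.
If $i<j$ and $V_i$ is adjacent to $V_j$, then $i\in I_j$, so (3) also gives the second conclusion.
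\end{proof}

\section{Proofs of Theorems~\ref{defective}, \ref{clustered}, and~\ref{main}}\label{sec:coloring}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $V_1,\dots,V_m$ from Theorem~\ref{decomp}, and let $\alpha_j:V_j\to\{1,2\}$ be a coloring of $G[V_j]$ with clustering $t-2$.
For $j=1,\dots,m$ in turn, choose $f(j)\in[t-1]$ different from $f(i)$ for each of the at most $t-2$ indices $i<j$ with $V_i$ adjacent to $V_j$.
Give each $v\in V_j$ the color $(f(j),\alpha_j(v))$.
This uses at most $2t-2$ colors.
No edge between different parts is monochromatic, so each monochromatic component lies in one part and has at most $t-2$ vertices.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{defective} and~\ref{clustered}]
A graph with no odd $K_2$ minor has no edges, so one color suffices when $t=2$.
For $t\ge3$, the coloring of Theorem~\ref{main} has clustering $t-2$, and hence defect $t-3$.
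It uses at most $2t-2\le 6t-9\le 10t-13$ colors.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

\subsection{Signed minors}
For $\Sigma\subseteq E(K_t)$, define a \emph{$(K_t,\Sigma)$ minor} of $G$ in the same way as an odd $K_t$ minor, except that the pairs of trees corresponding to edges outside $\Sigma$ must be joined by bichromatic edges.
Kang and Oum~\cite[Section 6.2]{KO} extended their theorems to graphs with no $(K_t,\Sigma)$ minor, for any $\Sigma$.
Step (2) in the proof of Theorem~\ref{decomp} provides a bichromatic edge as well as a monochromatic one.
Hence Theorem~\ref{main} holds for these graphs too, with the same proof.

\subsection{One color fewer for defective coloring}
Hickingbotham, Kang, Oum, Steiner, and Wood~\cite{HKOSW} made a conjecture which implies that $t-1$ colors suffice in Theorem~\ref{defective}.
The best earlier bound that we know is the $2t-2$ of Theorem~\ref{steiner}.
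We can save a color because one tree of each odd clique minor can do without property (b).

\begin{THM}\label{onefewer}
Let $t\ge3$ be an integer. If $G$ has no odd $K_t$ minor, then $G$ is $(2t-3)$-colorable with defect $3t-7$.
\end{THM}

\begin{proof}
Repeat the construction in the proof of Theorem~\ref{decomp} with one change.
Once $I_j$ is known, let $f(j)$ be the least positive integer not in $f(I_j)$.
If $f(j)=1$, take $T_j$ to be the tree $T^0$ from the proof of Lemma~\ref{tree}, with no leaves added.

We claim that (3) still holds. Let $J=I_j\cup\{j\}$.
Step (1) does not use (b), so as before $h\in I_i$ whenever $h<i$ are in $J$.
Hence the trees indexed by $J$ are pairwise adjacent, and $f$ is injective on $J$.
If some $a\in J$ has $f(a)=1$, then for each $i\in J$ with $i>a$, exchange the two colors on $T_i$ if necessary so that a monochromatic edge joins $T_a$ and $T_i$.
These exchanges preserve (b), so the argument for (2) applies to every pair $h<i$ in $J$ with $f(h)\ne1$.
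We again obtain an odd $K_{|J|}$ minor.
Thus $|I_j|\le t-2$, and so $f(j)\le t-1$.

Use a single color for all trees with $f(j)=1$, and two colors for each other value of $f$, as in Section~\ref{sec:coloring}.
This takes at most $2t-3$ colors, and each monochromatic component lies in one part.
If $f(j)=1$, then $T_j$ has at most $t-2$ vertices of each depth, so $G[V_j]$ has maximum degree at most $3(t-2)-1=3t-7$.
Every other monochromatic component has at most $t-2$ vertices.
\end{proof}

\end{document}
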